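\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\ep}{\varepsilon}
\newcommand{\uli}{u_{\mathrm{li}}}
\newcommand{\vli}{v_{\mathrm{li}}}
\newcommand{\tq}{\tilde q}
\newcommand{\ts}{\tilde s}
\newcommand{\Omb}{\Omega_{\mathrm{b}}}

\begin{document}

\title[Randomized final states without normal forms]{The randomized final-state problem for the 3D Zakharov system without normal forms}
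\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Spitz proved that the three-dimensional Zakharov system almost surely has a unique solution scattering to a given final state in $H^1\times L^2$, once the Schr\"odinger datum is randomized in physical space and the wave datum in the angular variable. We give a short proof of this theorem, with the same decay estimates and a larger uniqueness class. The normal form transform is replaced by the Leibniz rule for $\nabla u-Au$, where $\operatorname{div}A$ is the high-frequency part of the ion density. The $H^1$ estimates then follow from product estimates at the $L^2$ level, and we can iterate the original quadratic equation.
\end{abstract}

\maketitle

\section{Introduction and main result}

\subsection{The Zakharov system}

We study Zakharov's model \cite{Z} for Langmuir waves in its first order form
\begin{equation}\label{eq:Z}
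\begin{aligned}
 \ii\partial_t u+\Delta u&=\Re(v)u,\\
 \ii\partial_t v+\alpha|\nabla|v&=-\alpha|\nabla||u|^2 .
\end{aligned}
\end{equation}
The unknowns are complex functions of $(t,x)\in\R\times\R^3$, the sound speed $\alpha>0$ is fixed, and $V=\Re v$ is the ion density fluctuation. The final-state problem asks for a solution that approaches a prescribed pair of free waves in the energy space $H^1\times L^2$ as $t\to\infty$.

For regular final states subject to further conditions, this problem was solved in \cite{OT2,Sh,GV}. Small solutions are known to scatter under radial symmetry \cite{GN}, with angular regularity \cite{GLNW,G}, and in weighted spaces \cite{HPS}. Small data scattering in the whole energy space is listed as open in \cite{CN}. Spitz \cite{S} showed that the final-state problem can be solved for arbitrary data of finite energy after randomization. We know of no other proof of his theorem, and our purpose is to give a simpler one.

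\subsection{Randomization}

All random variables $X$ below are real, are defined on one probability space $\Omega$, have mean zero, and satisfy $\EE e^{\lambda X}\le e^{c\lambda^2}$ for $\lambda\in\R$ with a common constant $c$.

\subsubsection{Physical space}
This construction is due to Murphy \cite{M}. Let $\phi\ge0$ be smooth, equal to $1$ for $|x|\le1$ and to $0$ for $|x|\ge2$, and put $\psi_k=\phi(\cdot-k)/\sum_{l\in\Z^3}\phi(\cdot-l)$. Given $u_+\in H^1$ and independent variables $(X_k)_{k\in\Z^3}$, set
\begin{equation}\label{eq:randu}
 u_+^\omega=\sum_{k\in\Z^3}X_k(\omega)\psi_ku_+ .
\end{equation}
The series converges in $L^2(\Omega,H^1)$ because $\sum_k\|\psi_ku_+\|_{H^1}^2\lesssim\|u_+\|_{H^1}^2$.

\subsubsection{The angular variable}
This construction is due to Burq and Krieger \cite{BK}. Fix a \emph{good frame}: an orthonormal basis $(b_{k,l})$ of $L^2(\Sph)$ in which $b_{k,l}$, $1\le l\le 2k+1$, is a spherical harmonic of degree $k$, and
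\begin{equation}\label{eq:frame}
 \sup_{k,l}\|b_{k,l}\|_{L^r(\Sph)}<\infty\qquad\text{for all }r<\infty .
\end{equation}
Such bases exist by \cite{BL}. Let $\Pi_{k,l}$ be the orthogonal projection of $L^2(\R^3)$ onto the functions of the form $h(|x|)b_{k,l}(x/|x|)$. The Fourier transform preserves this subspace \cite[Theorem~IV.3.10]{SW}, so $\Pi_{k,l}$ commutes with it and with radial Fourier multipliers. For each $m\in\Z$ let $(Y^m_{k,l})_{k,l}$ be an independent family. Given $v_+\in L^2$, set
\begin{equation}\label{eq:randv}
 v_+^\omega=\sum_{m\in\Z}v_m^\omega,\qquad v_m^\omega=\sum_{k,l}Y^m_{k,l}(\omega)\Pi_{k,l}P_mv_+ ,
\end{equation}
where the $P_m$ are the Littlewood--Paley projections and the series converge in $L^2(\Omega,L^2)$. In \cite{S} each block is dilated to unit frequency, randomized, and dilated back. This gives the same function, as $\Pi_{k,l}$ commutes with dilations.

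\subsection{Main result}

The Besov-type norms in the statement are defined in Subsection~\ref{ss:notation}.

\begin{thm}[{\cite[Theorem~1.1]{S}}]\label{thm:main}
Let $0<\ep,\nu\le\frac1{12}$ and $\frac1q=\frac14+\frac\ep3$. For $(u_+,v_+)\in H^1(\R^3)\times L^2(\R^3)$ put $\uli=e^{\ii t\Delta}u_+^\omega$ and $\vli=e^{\ii\alpha t|\nabla|}v_+^\omega$, with the randomizations \eqref{eq:randu} and \eqref{eq:randv}. Almost surely there is $T\ge1$ such that \eqref{eq:Z} has exactly one solution $(u,v)\in C([T,\infty),H^1\times L^2)$ with
\begin{equation}\label{eq:class}
\begin{aligned}
 &\big\|t^{\frac12-\nu}\langle\nabla\rangle(u-\uli)\big\|_{L^\infty L^2\,\cap\,L^2\dot B^0_{6,2}\,\cap\,L^2\dot B^{\frac14+\ep}_{(q,\frac2{1-\nu}),2}}<\infty,\\
 &\big\|t^{\frac12-\nu}(v-\vli)\big\|_{L^\infty L^2}<\infty .
\end{aligned}
\end{equation}
In particular, $\|u(t)-\uli(t)\|_{H^1}+\|v(t)-\vli(t)\|_{L^2}\to0$ as $t\to\infty$.
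\end{thm}

\begin{rem}
Our solutions satisfy \eqref{eq:Z} in the sense of distributions, whereas \cite{S} defines solutions through a normal form equation. Appendix~\ref{app} shows that the two notions agree in the class \eqref{eq:class}. The proof also gives uniqueness in a larger class: the weight in the first line of \eqref{eq:class} may be lowered to $t^\mu$ with any $\mu>\frac13$, and the second line may be replaced by $\|v(t)-\vli(t)\|_{L^2}\to0$.
\end{rem}

There are two obstacles. The potential $V$ decays slowly, and it lies only in $L^2$, so that the equation for $\nabla u$ contains the term $(\nabla V)u$. In \cite{S} the second obstacle is removed by the normal form of Guo and Nakanishi \cite{GN}. This produces boundary terms and two kinds of cubic terms, each involving a bilinear Fourier multiplier.

We use the Leibniz rule instead. Write $\sL=\ii\partial_t+\Delta$, ignore low frequencies for the moment, and let $A=\nabla\Delta^{-1}V$. If $\sL u=Vu$, then $(\nabla V)u$ cancels against $(\Delta A)u$, and
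\[
 (\sL-V)(\nabla u-Au)=-\ii(\partial_tA)u-2\sum_j\partial_jA\,\partial_ju .
\]
The nonlinearity in the second equation of \eqref{eq:Z} is real, so
\begin{equation}\label{eq:constraint}
 \partial_t\Re v=-\alpha|\nabla|\Im v .
\end{equation}
Hence $\partial_tA$ and $\partial_jA$ are multipliers of order zero applied to $\Im v$ and $\Re v$, and no derivative is lost. The $H^1$ theory thus reduces to estimates for plain products at the $L^2$ level. We need no resonance function, no bilinear multiplier theorem and no cubic estimate.

The remaining steps also become shorter. We measure $\uli$ only in Sobolev spaces $W^{1,r}$. Since $\nabla$ is local, the estimates in \cite{S} for compositions of $P_k$ with $\psi_l$ are not needed. The bound for $\vli$ comes from local energy decay rather than from Bessel asymptotics. Finally, we record decay through norms on half-lines $[\tau,\infty)$, so unweighted Strichartz estimates suffice.

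Several ideas are borrowed. Time decay was combined with Murphy's randomization by Nakanishi and Yamamoto \cite{NY}. The treatment of the first obstacle is Spitz's: high angular integrability of $\vli$ is paired with spherically averaged bounds for the Schr\"odinger component. The exponents in Lemma~\ref{lem:product} come from \cite[Subsection~4.2]{S}; we add only that his estimate for frequencies near $\alpha$ is scale invariant and covers all high--low interactions. The expression $\nabla u-Au$ is modelled on the quasi-derivative for singular Sturm--Liouville operators \cite{SS} and on the exponential transform for white noise potentials \cite{HL,DW}. For the Zakharov system, normal forms have been avoided by other means, for example by differentiating in time at higher regularity \cite{OT1}, and by modulation decompositions in dimensions $d\ge4$ \cite{CHN}. As in \cite{CHN}, our norm contains $\|\sL u\|_{L^2_{t,x}}$.

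Beyond textbook harmonic analysis we quote four results, all of which are quoted in \cite{S} as well: the Strichartz estimates of Keel--Tao and of Guo, the Christ--Kiselev lemma, and Khintchine's inequality. No result of \cite{S} is used.

Section~\ref{sec:prelim} contains the function spaces, the Leibniz identity and the Strichartz estimates. The random free waves are treated in Section~\ref{sec:random} and the bilinear estimates in Section~\ref{sec:bilinear}. The theorem is proved in Section~\ref{sec:proof}.

\section{The modified gradient and other preliminaries}\label{sec:prelim}

\subsection{Notation and function spaces}\label{ss:notation}

Space-time norms are taken over a half-line $I=I_\tau=[\tau,\infty)$ with $\tau\ge1$. Implicit constants may depend on $\alpha,\ep,\nu$, but not on $I$. The space $C_0(I,E)$ consists of the continuous $E$-valued functions that tend to zero at infinity. A pair $(p,r)$ is \emph{admissible} if $2\le p\le\infty$ and $\frac2p+\frac3r=\frac32$.

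Let $P_{\le k}$ be the multiplier with symbol $\chi(2^{-k}\xi)$, where $0\le\chi\le1$ is smooth and radial, equals $1$ for $|\xi|\le\frac54$, and vanishes for $|\xi|\ge\frac85$. Put $P_k=P_{\le k}-P_{\le k-1}$ and $P_{>k}=1-P_{\le k}$. In polar coordinates $x=\rho\theta$ we write
\[
 \|f\|_{L^r_\rho L^a_\theta}^r=\int_0^\infty\|f(\rho\,\cdot)\|_{L^a(\Sph)}^r\,\rho^2\dd\rho,\qquad
 \|f\|_{\dot B^\mu_{(r,a),2}}^2=\sum_{k\in\Z}2^{2k\mu}\|P_kf\|_{L^r_\rho L^a_\theta}^2 ,
\]
and $\dot B^\mu_{r,2}=\dot B^\mu_{(r,r),2}$. With $q$ as in the theorem, set
\[
 \gamma=\tfrac14+\ep,\qquad \tfrac1{\tq}=\tfrac14-\tfrac\ep3,\qquad s=\tfrac2{1-\nu},\qquad \ts=\tfrac2\nu .
\]
These exponents satisfy
\[
 \tfrac1q+\tfrac1{\tq}=\tfrac1s+\tfrac1{\ts}=\tfrac12,\qquad
 \gamma=\tfrac3q-\tfrac12=1-\tfrac3{\tq},\qquad 2<s<q<4<\tq<6<\ts .
\]
The functions $u-\uli$, $\vli$ and $\uli$ will be measured, respectively, by means of
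\begin{gather*}
 S=L^\infty L^2\cap L^2\dot B^0_{6,2}\cap L^2\dot B^\gamma_{(q,s),2},\qquad
 W=L^2\dot B^{-\gamma}_{(\tq,\ts),2},\\
 D=L^{\frac4{4-\nu}}W^{1,\frac6\nu}\cap L^2W^{1,6}\cap L^\infty L^4 .
\end{gather*}
Let $X(I)$ be the Banach space of those $w\in C_0(I,H^1)$ for which
\[
 \|w\|_X=\|w\|_S+\|\nabla w\|_S+\|\sL w\|_{L^2L^2}<\infty .
\]

We need two elementary facts. First, for every admissible $(p,r)$,
\begin{equation}\label{eq:embed}
 \|f\|_{L^pL^r}\lesssim\|f\|_S\lesssim\|f\|_{L^\infty L^2}+\|\nabla f\|_{L^2L^2}.
\end{equation}
The left inequality follows from $\dot B^0_{6,2}\subset L^6$ and H\"older's inequality. The right one follows from Bernstein's inequality and $s<q$.

Second, if $|\partial^\beta m(\xi)|\le M|\xi|^{-|\beta|}$ for $|\beta|\le4$, then
\begin{equation}\label{eq:mult}
 \|m(-\ii\nabla)f\|_{\dot B^\mu_{(r,a),2}}\lesssim M\|f\|_{\dot B^\mu_{(r,a),2}} .
\end{equation}
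Indeed, on frequencies of size $2^k$ the multiplier has a kernel bounded by the radial function $CM2^{3k}(1+2^k|x|)^{-4}$. The $L^r_\rho L^a_\theta$ norm of $f$ is a constant times the norm of $(x,O)\mapsto f(Ox)$ in $L^r(\R^3,L^a(SO(3)))$, so Minkowski's inequality shows that convolution with a radial $L^1$ function is bounded on $L^r_\rho L^a_\theta$; compare \cite{GLNW}. In particular, the $P_k$ are uniformly bounded on $L^r_\rho L^a_\theta$, and $\|\langle\nabla\rangle w\|_S\sim\|w\|_S+\|\nabla w\|_S$.

\subsection{The modified gradient}

In an iteration we cannot assume $\sL u=Vu$. We therefore state the cancellation for arbitrary $u$.

\begin{lem}\label{lem:identity}
Let $V\in C(I,L^2)\cap C^1(I,H^{-1})$, and let $u\in C(I,H^1)$ with $\sL u\in L^2L^2$. For $K\in\N_0$ put $A=\nabla\Delta^{-1}P_{>K}V$. Then, as distributions,
\begin{equation}\label{eq:identity}
 \nabla(Vu)=\sL(Au)-A\,\sL u+R,
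\end{equation}
where
\begin{equation}\label{eq:R}
 R=V\nabla u+(\nabla P_{\le K}V-\ii\partial_tA)u-2\sum_{j=1}^3\partial_jA\,\partial_ju .
\end{equation}
\end{lem}

\begin{proof}
If $u$ and $V$ are smooth in $x$, combine $\Delta A=\nabla P_{>K}V$ with
\[
 \sL(Au)=A\,\sL u+(\ii\partial_tA+\Delta A)u+2\sum_j\partial_jA\,\partial_ju .
\]
In general, mollify $u$ and $V$ in $x$. We have $A\in C(I,H^1)\cap C^1(I,L^2)$, so both factors of every product in \eqref{eq:identity} and \eqref{eq:R} converge in $L^2_{\mathrm{loc}}(I,L^2)$.
\end{proof}

\subsection{Strichartz estimates}

We use the estimates of Keel and Tao \cite{KT} and of Guo \cite[Theorem~1.1]{G}:
\begin{align}
 \|e^{\ii t\Delta}f\|_{L^pL^r}&\lesssim\|f\|_{L^2}&&\text{if $(p,r)$ is admissible},\label{eq:KT}\\
 \|e^{\ii t\Delta}P_0f\|_{L^pL^r_\rho L^2_\theta}&\lesssim\|f\|_{L^2}&&\text{if $2\le p,r<\infty$ and }\tfrac1p<\tfrac52\big(\tfrac12-\tfrac1r\big).\label{eq:Guo}
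\end{align}
We also use the Christ--Kiselev lemma \cite{CK,T}: if $F\mapsto\int_I\mathcal K(t,t')F(t')\dd t'$ is bounded from $L^{p_1}(I,E_1)$ to $L^{p_2}(I,E_2)$, where $E_1,E_2$ are Banach spaces and $p_1<p_2$, then it remains bounded when the integral is restricted to $t'>t$.

Let $\frac1{p_0}=\frac12-\frac{3\nu}4$ and $\frac1{r_0}=\frac1q+\frac\nu2$, and define
\begin{gather*}
 N=L^1L^2+L^{\frac4{4-\nu}}L^{\frac6{3+\nu}}+L^{\frac43}L^{\frac32}+L^{p_0'}\dot B^{-\gamma}_{(r_0',2),2},\\
 \cI F(t)=\ii\int_t^\infty e^{\ii(t-t')\Delta}F(t')\dd t' .
\end{gather*}
The first three summands of $N$ are dual to admissible spaces.

\begin{lem}\label{lem:strichartz}
If $F\in N$, then the improper integral $\cI F(t)$ converges in $L^2$. Moreover $\cI F\in C_0(I,L^2)$, $\sL\cI F=F$, and $\|\cI F\|_S\lesssim\|F\|_N$.
\end{lem}

\begin{proof}
Put $\vartheta=\frac{3\nu}2$, so that $\frac1s=\frac{1-\vartheta}2+\frac\vartheta6$, and define $r_1$ by $\frac1q=\frac{1-\vartheta}{r_1}+\frac\vartheta6$. For both $(2,r_1)$ and $(p_0,r_0)$, the condition in \eqref{eq:Guo} reads $\frac\ep3+\frac\nu5<\frac1{20}$, which holds. H\"older's inequality between $L^2L^{r_1}_\rho L^2_\theta$ and $L^2L^6$ then bounds $e^{\ii t\Delta}P_0f$ in $L^2L^q_\rho L^s_\theta$. We rescale, using $\frac2{p_0}+\frac3{r_0}=1+\frac3q=\frac32+\gamma$, and sum the dyadic pieces in $\ell^2$. This yields
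\[
 \|e^{\ii t\Delta}f\|_S+\|e^{\ii t\Delta}f\|_{L^{p_0}\dot B^\gamma_{(r_0,2),2}}\lesssim\|f\|_{L^2}.
\]
By duality and \eqref{eq:KT}, $\|\int_Je^{-\ii t\Delta}F\dd t\|_{L^2}\lesssim\|F\|_{N(J)}$ for every interval $J\subset I$. All time exponents in $N$ are less than $2$. Thus we obtain convergence, continuity and decay, and the Christ--Kiselev lemma gives the bound in $S$. The equation $\sL\cI F=F$ is Duhamel's formula.
\end{proof}

\section{Linear estimates for the random final states}\label{sec:random}

For independent variables as in the introduction, Khintchine's inequality states that $\|\sum c_kX_k\|_{L^\beta(\Omega)}\lesssim_\beta\|c_k\|_{\ell^2}$ for $2\le\beta<\infty$; see \cite[Lemma~3.1]{BT}. Together with Minkowski's inequality it gives, on any $\sigma$-finite measure space,
\begin{equation}\label{eq:khintchine}
 \Big\|\sum_kX_kf_k\Big\|_{L^\beta(\Omega,L^r)}\lesssim_\beta\Big(\sum_k\|f_k\|_{L^r}^2\Big)^{\frac12},\qquad 2\le r\le\beta<\infty .
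\end{equation}

\subsection{The Schr\"odinger component}

\begin{prop}\label{prop:randu}
Almost surely, $\uli=e^{\ii t\Delta}u_+^\omega$ satisfies
\begin{equation}\label{eq:decay}
 \|\uli\|_{D(I_\tau)}+\|\uli\|_{L^2W^{1,4}(I_\tau)}^2=o\big(\tau^{-\frac{1-\nu}2}\big)\qquad\text{as }\tau\to\infty .
\end{equation}
\end{prop}

\begin{proof}
Let $2\le r<\infty$ and $1\le p\le r$. Since $\psi_ku_+$ is supported in a ball of radius $2$, its $W^{1,r'}$ norm is controlled by its $H^1$ norm. By \eqref{eq:khintchine} and the dispersive estimate,
\[
 \|\uli(t)\|_{L^p(\Omega,W^{1,r})}\lesssim t^{\frac3r-\frac32}\Big(\sum_k\|\psi_ku_+\|_{W^{1,r'}}^2\Big)^{\frac12}\lesssim t^{\frac3r-\frac32}\|u_+\|_{H^1}.
\]
Fubini's theorem shows that $t^\mu\uli\in L^p(I_1,W^{1,r})$ almost surely if $\mu<\frac32-\frac3r-\frac1p$. For $(p,r)=(\frac4{4-\nu},\frac6\nu)$, $(2,6)$, $(4,4)$ and $(2,4)$, this threshold equals $\frac12-\frac\nu4$, $\frac12$, $\frac12$ and $\frac14$, respectively.

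Only the $L^\infty L^4$ norm remains. For $U=P_{\le k}\uli$, an integration by parts gives
\[
 \Big|\frac{\mathrm d}{\mathrm dt}\|U\|_{L^4}^4\Big|\lesssim\int|U|^2|\nabla U|^2\dd x\lesssim\|\uli\|_{W^{1,4}}^4 .
\]
Integrating over $I_t$ and letting $k\to\infty$, we get $\|\uli(t)\|_{L^4}\lesssim\|\uli\|_{L^4W^{1,4}(I_t)}$.
\end{proof}

\subsection{The wave component}

The next estimate is known; see \cite{JWY,GLNW}. The idea of deducing such bounds from local energy decay appears in Rodnianski's appendix to \cite{St}.

\begin{lem}\label{lem:wave}
For $m\in\Z$ we have $\|e^{\ii\alpha t|\nabla|}P_mf\|_{L^2(\R,L^{\tq}_\rho L^2_\theta)}\lesssim2^{m\gamma}\|P_mf\|_{L^2}$.
\end{lem}

\begin{proof}
By scaling it suffices to bound $F=e^{\ii t|\nabla|}f$ when $\|f\|_{L^2}=1$ and $\hat f$ is supported in $|\xi|\le2$. After splitting $\hat f$ into six pieces and rotating, we may assume $\xi_1\ge|\xi|/2$ on its support. The substitution $\xi_1\mapsto|\xi|$ then has Jacobian comparable to $1$. Plancherel's theorem in $(t,x_2,x_3)$ therefore bounds $F$ and $\nabla F$ in $L^\infty_{x_1}L^2_{t,x_2,x_3}$, whence
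\[
 \|F\|_{L^2(\R,H^1(|x|<\lambda))}\lesssim\lambda^{\frac12}.
\]
On the unit ball we conclude by the embedding $H^1\subset L^{\tq}$. For $\lambda\ge1$ and $h(\rho)=\|F(t,\rho\,\cdot)\|_{L^2(\Sph)}$, the one-dimensional Sobolev inequality gives
\[
 \|h\|_{L^{\tq}((\lambda,2\lambda),\rho^2\mathrm d\rho)}\lesssim\lambda^{\frac2{\tq}}\|h\|_{H^1(\lambda,2\lambda)}\lesssim\lambda^{\frac2{\tq}-1}\|F(t)\|_{H^1(|x|<2\lambda)} .
\]
The shell $\lambda\le|x|\le2\lambda$ thus contributes $O(\lambda^{2/\tq-1/2})$. This is summable over dyadic $\lambda\ge1$ because $\tq>4$.
\end{proof}

\begin{prop}\label{prop:randv}
Almost surely, $\vli=e^{\ii\alpha t|\nabla|}v_+^\omega$ belongs to $W(I_1)$.
\end{prop}

\begin{proof}
Expand $F_m=e^{\ii\alpha t|\nabla|}P_mv_+$ as $\sum_{k,l}h_{k,l}(t,\rho)b_{k,l}(\theta)$. Then $F_m^\omega=e^{\ii\alpha t|\nabla|}v_m^\omega$ equals $\sum_{k,l}Y^m_{k,l}h_{k,l}b_{k,l}$. For fixed $(t,\rho)$, \eqref{eq:khintchine} and \eqref{eq:frame} give
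\[
 \|F^\omega_m(t,\rho\,\cdot)\|_{L^{\ts}(\Omega\times\Sph)}\lesssim\|h_{k,l}(t,\rho)\|_{\ell^2}=\|F_m(t,\rho\,\cdot)\|_{L^2(\Sph)} .
\]
Since $\ts\ge\tq\ge2$, Minkowski's inequality and Lemma~\ref{lem:wave} imply
\[
 \EE\|F_m^\omega\|_{L^2L^{\tq}_\rho L^{\ts}_\theta}^2\lesssim2^{2m\gamma}\|P_mv_+\|_{L^2}^2 .
\]
As $P_j\vli=\sum_{|m-j|\le1}P_jF_m^\omega$, we obtain $\EE\|\vli\|_W^2\lesssim\|v_+\|_{L^2}^2$.
\end{proof}

\section{Bilinear estimates}\label{sec:bilinear}

\subsection{Products at the $L^2$ level}

\begin{lem}\label{lem:product}
For $f,g\in L^\infty L^2$ we have
\begin{align}
 \|gf\|_N&\lesssim\|g\|_{L^\infty L^2}\|f\|_{L^{4/(4-\nu)}L^{6/\nu}},\label{eq:p1}\\
 \|gf\|_N&\lesssim\|g\|_{L^4L^2}\|f\|_S,\label{eq:p2}\\
 \|gf\|_N&\lesssim\|g\|_W\|f\|_S.\label{eq:p3}
\end{align}
\end{lem}

\begin{proof}
The first two bounds are H\"older's inequality in the second and third summand of $N$. For \eqref{eq:p3}, write
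\[
 gf=\sum_kP_{\le k-3}g\,P_kf+\sum_{|j-k|\le2}P_jg\,P_kf+\sum_kP_kg\,P_{\le k-3}f=F_1+F_2+F_3 .
\]
The $k$-th terms of $F_1$ and $F_3$ have frequencies $|\xi|\sim2^k$. At a fixed time put $c_j=2^{-j\gamma}\|P_jg\|_{L^{\tq}_\rho L^{\ts}_\theta}$ and $d_k=2^{k\gamma}\|P_kf\|_{L^q_\rho L^s_\theta}$. H\"older's inequality gives
\[
 \|P_jg\,P_kf\|_{L^2}\le2^{(j-k)\gamma}c_jd_k,\qquad
 \|P_kg\,P_{\le k-3}f\|_{L^{r_0'}_\rho L^2_\theta}\lesssim2^{k\gamma}c_k\|f\|_{L^s},
\]
where we used $\frac1{r_0'}=\frac1{\tq}+\frac1s$. Using frequency localization for $F_1$ and $F_3$, and the Cauchy--Schwarz inequality for $F_2$, we find
\[
 \|F_1+F_2\|_{L^2}\lesssim\|c\|_{\ell^2}\|d\|_{\ell^2},\qquad
 \|F_3\|_{\dot B^{-\gamma}_{(r_0',2),2}}\lesssim\|c\|_{\ell^2}\|f\|_{L^s}.
\]
Take the $L^1$ norm in time of the first inequality and the $L^{p_0'}$ norm of the second. Since $\frac1{p_0'}=\frac12+\frac{3\nu}4$ and $(\frac4{3\nu},s)$ is admissible, \eqref{eq:p3} follows from \eqref{eq:embed}.
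\end{proof}

\subsection{The Schr\"odinger nonlinearity in $H^1$}

Put $\cB(v,u)=\cI(\Re(v)u)$.

\begin{prop}\label{prop:bilinear}
Let $\uli=e^{\ii t\Delta}u_0$ and $\vli=e^{\ii\alpha t|\nabla|}v_0$ with $(u_0,v_0)\in H^1\times L^2$. Let $w\in X(I)$, and let $v\in C(I,L^2)$ satisfy \eqref{eq:constraint}. Then
\begin{align}
 \|\cB(v,\uli)\|_X&\lesssim\|v\|_{L^\infty L^2}\|\uli\|_D,\label{eq:b1}\\
 \|\cB(v,w)\|_X&\lesssim\|v\|_{L^\infty L^2\cap L^4L^2}\|w\|_X,\label{eq:b2}\\
 \|\cB(\vli,w)\|_X&\lesssim\inf_{K\in\N_0}\big(\|P_{>K}v_0\|_{L^2}+2^K\|\vli\|_W\big)\|w\|_X.\label{eq:b3}
\end{align}
In each case the function on the left belongs to $X(I)$ if the norms on the right are finite.
\end{prop}

\begin{proof}
The free wave $\vli$ also satisfies \eqref{eq:constraint}. Let $(v,u)$ denote any of the three pairs, let $V=\Re v$, and take $A$ and $R$ from Lemma~\ref{lem:identity}. The constants below do not depend on $K$. We claim that
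\begin{equation}\label{eq:master}
\begin{aligned}
 \|\cI(Vu)\|_X\lesssim{}&\|Vu\|_N+\|R\|_N+\|P_{>K}V\|_{L^\infty L^2}\|u\|_{L^\infty L^4\cap L^2W^{1,6}}\\
 &+\|A\,\sL u\|_{L^{4/3}L^{3/2}}+\|Vu\|_{L^2L^2}.
\end{aligned}
\end{equation}
Suppose the right-hand side is finite. We have $\|A\|_{H^1}\lesssim\|P_{>K}V\|_{L^2}$. Also $u\in C_0(I,L^4)$, which for $\uli$ follows from the dispersive estimate and density. Hence $Au\in C_0(I,L^2)$. By Lemmas~\ref{lem:identity} and~\ref{lem:strichartz},
\[
 \nabla\cI(Vu)=Au+\cI(R-A\,\sL u),
\]
because the difference of the two sides is a free Schr\"odinger wave in $C_0(I,H^{-1})$. Moreover,
\[
 \|Au\|_{L^2}\le\|A\|_{L^4}\|u\|_{L^4},\qquad
 \|\nabla(Au)\|_{L^2}\le\|\nabla A\|_{L^2}\|u\|_{L^\infty}+\|A\|_{L^3}\|\nabla u\|_{L^6}.
\]
Since $W^{1,6}\subset L^\infty$, \eqref{eq:embed} bounds $\|Au\|_S$ by the third term on the right of \eqref{eq:master}. Lemma~\ref{lem:strichartz} now gives $\cI(Vu)\in X(I)$ and the claim.

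By \eqref{eq:constraint}, $\partial_tA=\alpha\nabla|\nabla|^{-1}P_{>K}\Im v$. Therefore $Vu$ and the components of $R$ are finite sums of products $gf$ with
\[
 f\in\{u,\partial_1u,\partial_2u,\partial_3u\},\qquad g\in\{m(-\ii\nabla)\Re v,\ m(-\ii\nabla)\Im v\},
\]
where each symbol $m$ is as in \eqref{eq:mult} with $M\lesssim2^K$. The first two terms in \eqref{eq:master} are thus controlled, with a factor $2^K$, by \eqref{eq:p1}, \eqref{eq:p2} and \eqref{eq:p3} in the three respective cases. The norm of $u$ in the third term is controlled by both $\|u\|_D$ and $\|u\|_X$. It remains to treat the last two terms.

For \eqref{eq:b1} and \eqref{eq:b2} take $K=0$. Then it suffices to note that $\sL\uli=0$ and
\begin{gather*}
 \|A\,\sL w\|_{L^{4/3}L^{3/2}}\le\|A\|_{L^4L^6}\|\sL w\|_{L^2L^2},\qquad \|A\|_{L^4L^6}\lesssim\|v\|_{L^4L^2},\\
 \|Vu\|_{L^2L^2}\le\|v\|_{L^\infty L^2}\|u\|_{L^2L^\infty}.
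\end{gather*}

For \eqref{eq:b3} let $K$ be arbitrary and put $\delta=\|P_{>K}v_0\|_{L^2}+2^K\|\vli\|_W$. Since $\ts\ge\tq$, Bernstein's inequality gives
\[
 \|P_kV\|_{L^2L^r}\lesssim2^{k(1-\frac3r)}\|\vli\|_W,\qquad r\in\{6,\infty\}.
\]
Summing over $k\le K$ and over $k>K$, we get $\|P_{\le K}V\|_{L^2L^\infty}+\|A\|_{L^2L^6}\lesssim\delta$. As $\|A\|_{L^\infty L^6}\lesssim\delta$, it follows that $\|A\|_{L^4L^6}\lesssim\delta$, which handles $A\,\sL w$. Finally,
\[
 \|Vw\|_{L^2L^2}\le\|P_{\le K}V\|_{L^2L^\infty}\|w\|_{L^\infty L^2}+\|P_{>K}V\|_{L^\infty L^2}\|w\|_{L^2L^\infty}\lesssim\delta\|w\|_X.\qedhere
\]
\end{proof}

\subsection{The wave nonlinearity}

For $u\in L^2W^{1,4}$ we have $\nabla|u|^2\in L^1L^2$. Hence
\[
 Z(u)(t)=-\ii\alpha\int_t^\infty e^{\ii\alpha(t-t')|\nabla|}|\nabla||u(t')|^2\dd t'
\]
is the unique solution in $C_0(I,L^2)$ of the second equation in \eqref{eq:Z}. In particular it satisfies \eqref{eq:constraint}. By H\"older's inequality,
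\begin{equation}\label{eq:waveest}
 \|Z(u_1)-Z(u_2)\|_{L^\infty L^2}\lesssim\|u_1+u_2\|_{L^2W^{1,4}}\|u_1-u_2\|_{L^2W^{1,4}} .
\end{equation}

\section{Proof of the main result}\label{sec:proof}

We first prove a deterministic statement. Define the Banach spaces $X^\sigma_T\subset X(I_T)$ and $Y^\sigma_T\subset C(I_T,L^2)$ by the norms
\[
 \|w\|_{X_T^\sigma}=\sup_{\tau\ge T}\tau^\sigma\|w\|_{X(I_\tau)},\qquad
 \|z\|_{Y_T^\sigma}=\sup_{t\ge T}t^\sigma\|z(t)\|_{L^2}.
\]

\begin{prop}\label{prop:det}
Let $\frac14<\sigma\le\frac{1-\nu}2$ and $(u_0,v_0)\in H^1\times L^2$. Assume that $\uli=e^{\ii t\Delta}u_0$ satisfies \eqref{eq:decay} and that $\vli=e^{\ii\alpha t|\nabla|}v_0\in W(I_1)$. Then the following holds for all sufficiently large $T$.
\begin{enumerate}
\item[(i)] System \eqref{eq:Z} has a solution $(\uli+w,\vli+z)$ with $(w,z)\in X_T^\sigma\times Y_T^\sigma$.
\item[(ii)] There is at most one solution $(\uli+w,\vli+z)\in C(I_T,H^1\times L^2)$ such that $\langle\nabla\rangle w\in S(I_T)$ and
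\[
 \tau^\sigma\|\langle\nabla\rangle w\|_{S(I_\tau)}+\|z(\tau)\|_{L^2}\to0\qquad\text{as }\tau\to\infty .
\]
\end{enumerate}
\end{prop}

\begin{proof}
(i) The quantity
\begin{align*}
 \eta={}&T^{\frac18-\frac\sigma2}+\sup_{\tau\ge T}\Big(\tau^\sigma\|\uli\|_{D(I_\tau)}+\tau^{\frac\sigma2}\|\uli\|_{L^2W^{1,4}(I_\tau)}\Big)\\
 &+\inf_{K\in\N_0}\Big(\|P_{>K}v_0\|_{L^2}+2^K\|\vli\|_{W(I_T)}\Big)
\end{align*}
tends to $0$ as $T\to\infty$. For the last term, choose first $K$ and then $T$ large. We look for a fixed point in $X^\sigma_T$ of
\[
 \Phi(w)=\cB\big(\vli+Z(\uli+w),\,\uli+w\big).
\]
Such a fixed point, together with $z=Z(\uli+w)$, gives a solution of \eqref{eq:Z}.

Since $(\frac83,4)$ is admissible, H\"older's inequality on the intervals $[2^j\tau,2^{j+1}\tau]$ gives, for $\tau\ge T$,
\begin{equation}\label{eq:L2L4}
 \|w\|_{L^2W^{1,4}(I_\tau)}\lesssim\sum_{j\ge0}(2^j\tau)^{\frac18-\sigma}\|w\|_{X_T^\sigma}\lesssim\eta\,\tau^{-\frac\sigma2}\|w\|_{X_T^\sigma}.
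\end{equation}
By \eqref{eq:waveest}, the map $w\mapsto Z(\uli+w)$ therefore sends $X_T^\sigma$ to $Y_T^\sigma$. On the unit ball, its size and its Lipschitz constant are $O(\eta^2)$.

Next let $z\in Y_T^\sigma$ satisfy \eqref{eq:constraint}. As $\sigma>\frac14$, we have $\|z\|_{L^\infty L^2\cap L^4L^2(I_T)}\lesssim\|z\|_{Y_T^\sigma}$. Applying Proposition~\ref{prop:bilinear} on each $I_\tau$, we obtain
\begin{align*}
 \|\cB(\vli,\uli)\|_{X_T^\sigma}&\lesssim\eta\|v_0\|_{L^2},&
 \|\cB(z,\uli)\|_{X_T^\sigma}&\lesssim\eta\|z\|_{Y_T^\sigma},\\
 \|\cB(\vli,w)\|_{X_T^\sigma}&\lesssim\eta\|w\|_{X_T^\sigma},&
 \|\cB(z,w)\|_{X_T^\sigma}&\lesssim\|z\|_{Y_T^\sigma}\|w\|_{X_T^\sigma}.
\end{align*}
The map $\cB$ is real-bilinear and \eqref{eq:constraint} is real-linear. So there is $T_0$ such that, for every $T\ge T_0$, the map $\Phi$ is a contraction on the closed unit ball of $X_T^\sigma$ and sends it into the ball of radius $\frac12$. This proves (i).

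(ii) Let $T\ge T_0$ and let $(u,v)=(\uli+w,\vli+z)$ be such a solution. Then
\[
 \|\sL w\|_{L^2L^2(I_\tau)}\lesssim\|v\|_{L^\infty L^2}\|u\|_{L^2W^{1,6}(I_\tau)}=o(\tau^{-\sigma}).
\]
Hence $\varphi(\tau)=\|w\|_{X_\tau^\sigma}$ is finite on $I_T$ and tends to $0$. It is continuous, by dominated convergence and because $w\in C(I_T,H^1)$. A free wave that tends to $0$ in $L^2$ vanishes, so $z=Z(u)$ and then $w=\Phi(w)$ on every $I_\tau\subset I_T$. Consequently $\varphi(\tau)\le1$ implies $\varphi(\tau)\le\frac12$. By continuity $\varphi(T)\le\frac12$, and $w$ is the fixed point found in (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:randu} and~\ref{prop:randv}, the pair $(u_+^\omega,v_+^\omega)$ almost surely satisfies the hypotheses of Proposition~\ref{prop:det}. Choose $T$ large enough for both $\sigma=\frac{1-\nu}2$ and $\sigma=\frac13$. Part (i) with $\sigma=\frac{1-\nu}2$ gives a solution with $t^{\frac12-\nu}z\in L^\infty L^2$ and
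\[
 \|t^{\frac12-\nu}\langle\nabla\rangle w\|_{S(I_T)}\lesssim\sum_{j\ge0}(2^jT)^{\frac12-\nu}\|w\|_{X(I_{2^jT})}\lesssim\|w\|_{X^\sigma_T}\sum_{j\ge0}2^{-\frac{j\nu}2}<\infty .
\]
This is \eqref{eq:class}. Since $\frac12-\nu>\frac13$, part (ii) with $\sigma=\frac13$ gives uniqueness.
\end{proof}

\appendix
\section{Comparison with the normal form equation}\label{app}

This appendix is needed only to match our notion of solution with that of \cite{S}. We restore the real part, which is dropped there for brevity. Let
\[
 (fg)_{XL}=\sum_{|k-\log_2\alpha|>4}P_kf\,P_{\le k-5}g,
\]
and let $\mathcal P(\zeta,\zeta')$ be the symbol of this bilinear operator. With $v^+=v/2$, $v^-=\bar v/2$ and $\zeta=\xi-\zeta'$, define
\[
 \widehat{\Omb(v,u)}(\xi)=\sum_\pm\int\frac{\mathcal P(\zeta,\zeta')}{|\xi|^2\pm\alpha|\zeta|-|\zeta'|^2}\,\widehat{v^\pm}(\zeta)\,\hat u(\zeta')\dd\zeta' .
\]
Writing $V=\Re v$, the equations of \cite{S} are $v=\vli+Z(u)$ and
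\begin{equation}\label{eq:NF}
\begin{gathered}
 u+\Omb(v,u)=\uli+\cI Q,\\
 Q=Vu-(Vu)_{XL}+\ii\,\Omb(\ii\alpha|\nabla||u|^2,u)+\Omb(v,Vu).
\end{gathered}
\end{equation}
We regard a function as an element of $E_\lambda=L^2(|\xi|\le\lambda)$ by restricting its Fourier transform, and we read $\cI Q$ as an improper integral in every $E_\lambda$.

Let $(u,v)\in C(I_T,H^1\times L^2)$ satisfy \eqref{eq:class}, with $\uli$ as in \eqref{eq:decay}. As in \eqref{eq:L2L4} we have $u\in L^2W^{1,4}$, so $v=\vli+Z(u)$ is equivalent to the second equation of \eqref{eq:Z}. Assuming that equation, we show that \eqref{eq:NF} is equivalent to $\sL u=Vu$.

On the support of $\mathcal P$ we have $|\zeta'|\le|\xi|/2$ and $|\zeta|\sim|\xi|$, and the denominators are $\gtrsim|\zeta|$ in modulus. Hence $\Omb(v,\cdot)$ acts on $E_\lambda$, with Hilbert--Schmidt norm $\lesssim\lambda^{1/2}\|v\|_{E_{2\lambda}}$. The operator $M(t)=1+\Omb(v(t),\cdot)$ is injective on $E_\lambda$. Indeed, an element of its kernel vanishes on a small ball by this norm bound, and the support property allows us to double the radius repeatedly. By the Fredholm alternative $M(t)$ is invertible. Since $v\in C^1(I_T,E_{2\lambda})$, both $M$ and $M^{-1}$ are $C^1$ in $t$.

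The functions $Vu$ and $Q$ are continuous with values in $E_\lambda$. So either of the equations $\sL u=Vu$ and $\sL(Mu)=Q$ implies $u\in C^1(I_T,E_\lambda)$. The product rule and the wave equation then give
\[
 \sL(Mu)-Q=M(\sL u-Vu),
\]
and the two equations are equivalent.

Finally, $\Omb(\vli,\uli)(t)\to0$ in $E_\lambda$ as $t\to\infty$. This follows from the Riemann--Lebesgue lemma and dominated convergence, because the phases $\pm\alpha|\xi-\zeta'|-|\zeta'|^2$ have nonzero gradient for almost every $\zeta'$. Together with \eqref{eq:class} this gives $Mu-\uli\to0$ in $E_\lambda$. Thus $\sL(Mu)=Q$ is equivalent to \eqref{eq:NF}.

\begin{thebibliography}{99}

\bibitem{BK} N.~Burq and J.~Krieger, \emph{Randomization improved Strichartz estimates and global well-posedness for supercritical data}, Ann. Inst. Fourier \textbf{71} (2021).

\bibitem{BL} N.~Burq and G.~Lebeau, \emph{Injections de Sobolev probabilistes et applications}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{46} (2013).

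\bibitem{BT} N.~Burq and N.~Tzvetkov, \emph{Random data Cauchy theory for supercritical wave equations I}, Invent. Math. \textbf{173} (2008).

\bibitem{CHN} T.~Candy, S.~Herr and K.~Nakanishi, \emph{The Zakharov system in dimension $d\ge4$}, arXiv:1912.05820.

\bibitem{CN} T.~Candy and K.~Nakanishi, \emph{Scattering for the 4D Zakharov system below the ground state}, arXiv:2606.19634.

\bibitem{CK} M.~Christ and A.~Kiselev, \emph{Maximal functions associated to filtrations}, J. Funct. Anal. \textbf{179} (2001).

\bibitem{DW} A.~Debussche and H.~Weber, \emph{The Schr\"odinger equation with spatial white noise potential}, Electron. J. Probab. \textbf{23} (2018).

\bibitem{GV} J.~Ginibre and G.~Velo, \emph{Scattering theory for the Zakharov system}, Hokkaido Math. J. \textbf{35} (2006).

\bibitem{G} Z.~Guo, \emph{Sharp spherically averaged Strichartz estimates for the Schr\"odinger equation}, Nonlinearity \textbf{29} (2016); arXiv:1406.2525.

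\bibitem{GLNW} Z.~Guo, S.~Lee, K.~Nakanishi and C.~Wang, \emph{Generalized Strichartz estimates and scattering for 3D Zakharov system}, Comm. Math. Phys. \textbf{331} (2014); arXiv:1305.2990.

\bibitem{GN} Z.~Guo and K.~Nakanishi, \emph{Small energy scattering for the Zakharov system with radial symmetry}, Int. Math. Res. Not. (2014); arXiv:1203.3959.

\bibitem{HL} M.~Hairer and C.~Labb\'e, \emph{A simple construction of the continuum parabolic Anderson model on $\R^2$}, Electron. Commun. Probab. \textbf{20} (2015).

\bibitem{HPS} Z.~Hani, F.~Pusateri and J.~Shatah, \emph{Scattering for the Zakharov system in 3 dimensions}, Comm. Math. Phys. \textbf{322} (2013); arXiv:1206.3473.

\bibitem{JWY} J.-C.~Jiang, C.~Wang and X.~Yu, \emph{Generalized and weighted Strichartz estimates}, arXiv:1008.5397.

\bibitem{KT} M.~Keel and T.~Tao, \emph{Endpoint Strichartz estimates}, Amer. J. Math. \textbf{120} (1998).

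\bibitem{M} J.~Murphy, \emph{Random data final-state problem for the mass-subcritical NLS in $L^2$}, arXiv:1703.09849.

\bibitem{NY} K.~Nakanishi and T.~Yamamoto, \emph{Randomized final-data problem for systems of nonlinear Schr\"odinger equations and the Gross--Pitaevskii equation}, arXiv:1805.05589.

\bibitem{OT1} T.~Ozawa and Y.~Tsutsumi, \emph{Existence and smoothing effect of solutions for the Zakharov equations}, Publ. Res. Inst. Math. Sci. \textbf{28} (1992).

\bibitem{OT2} T.~Ozawa and Y.~Tsutsumi, \emph{Global existence and asymptotic behavior of solutions for the Zakharov equations in three space dimensions}, Adv. Math. Sci. Appl. \textbf{3} (1993/94).

\bibitem{SS} A.~M.~Savchuk and A.~A.~Shkalikov, \emph{Sturm--Liouville operators with singular potentials}, Math. Notes \textbf{66} (1999).

\bibitem{Sh} A.~Shimomura, \emph{Scattering theory for Zakharov equations in three-dimensional space with large data}, Commun. Contemp. Math. \textbf{6} (2004).

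\bibitem{S} M.~Spitz, \emph{Randomized final-state problem for the Zakharov system in dimension three}, arXiv:2012.13297.

\bibitem{SW} E.~M.~Stein and G.~Weiss, \emph{Introduction to Fourier analysis on Euclidean spaces}, Princeton University Press, 1971.

\bibitem{St} J.~Sterbenz, \emph{Angular regularity and Strichartz estimates for the wave equation}, with an appendix by I.~Rodnianski, Int. Math. Res. Not. (2005); arXiv:math/0402192.

\bibitem{T} T.~Tao, \emph{Spherically averaged endpoint Strichartz estimates for the two-dimensional Schr\"odinger equation}, Comm. Partial Differential Equations \textbf{25} (2000).

\bibitem{Z} V.~E.~Zakharov, \emph{Collapse of Langmuir waves}, Sov. Phys. JETP \textbf{35} (1972).

\end{thebibliography}

\end{document}
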